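\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\DeclareMathOperator{\ex}{ex}
\newcommand{\eps}{\varepsilon}

\title{Exact results on the generalized Erd\H{o}s--S\'os problem for large trees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
How many cliques of order $t$ can an $n$-vertex graph have if it avoids a given tree on $k$ vertices? A conjecture going back to Alon and Shikhelman says that a disjoint union of cliques is optimal. Chakraborti and Chen proved this for paths, and Zhao and Peng proved it for all large trees when $t\ge C\log k$. We prove it for all sufficiently large trees, every $t\ge3$ and every $n$, and we determine all extremal graphs. For the same trees, we also solve the variant in which the number of edges is fixed.
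\end{abstract}

\section{Introduction}

The Erd\H{o}s--Gallai theorem bounds the number of edges in a graph with no path on $k$ vertices. Erd\H{o}s and S\'os conjectured that the same bound holds for every tree. Their conjecture was recently proved by GPT-6 Astra (see \cite[Appendix B.4]{AB}), and Riordan and Scott \cite{RS} simplified the proof.

\begin{theorem}[\cite{AB,RS}]\label{ES}
If $T$ is a tree on $k\ge2$ vertices, then every $T$-free graph has average degree at most $k-2$.
\end{theorem}

The generalized problem counts cliques instead of edges. Let $k_t(G)$ be the number of copies of $K_t$ in $G$, and let $\ex(n,K_t,T)$ be its maximum over all $T$-free graphs on $n$ vertices. The following was proposed by Alon and Shikhelman \cite{AS} and stated in this form by Gerbner and Palmer \cite[Conjecture 6.5]{GP}.

\begin{conjecture}\label{conj}
Let $T$ be a tree on $k$ vertices, let $3\le t<k$, and let $n=q(k-1)+r$ with $0\le r\le k-2$. Then $\ex(n,K_t,T)=q\binom{k-1}{t}+\binom rt$.
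\end{conjecture}

Call a graph \emph{standard} if it is a vertex-disjoint union $qK_{k-1}\cup L$, where $L$ has $r$ vertices and is complete if $r\ge t$. Standard graphs attain the conjectured value. By an argument of Gerbner, Methuku and Palmer \cite{GMP}, Theorem~\ref{ES} settles the case $r=0$. For general $n$, Chase \cite{C} treated stars, and Chakraborti and Chen \cite{CC} treated paths, sharpening a bound of Luo \cite{Luo}.

\begin{theorem}[\cite{CC,C}]\label{known}
Conjecture~\ref{conj} holds when $T$ is a path or a star, and the extremal graphs are exactly the standard ones.
\end{theorem}

The conjecture is also known for double stars \cite{G} and for trees in which at least $(k-3)/2$ leaves share a neighbor \cite{ZP}. For arbitrary trees, the known results concern large cliques. Zhou and Yuan \cite{ZY} treated $t=k-2$ and $t=k-3\ge5$, and Cheng and Tang \cite{CT} treated $t\ge(2k-1)/3$. The widest range is due to Zhao and Peng.

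\begin{theorem}[\cite{ZP}]
There is a constant $C$ such that Conjecture~\ref{conj} holds whenever $k$ is sufficiently large and $t\ge C\log k$. The extremal graphs are then exactly the standard ones.
\end{theorem}

Zhao and Peng single out small cliques, and triangles in particular, as the main open case. In this paper, we remove the restriction on $t$.

\begin{theorem}\label{vertex}
There is an absolute constant $k_0$ with the following property. Let $T$ be a tree on $k\ge k_0$ vertices and let $3\le t<k$. If $G$ is a $T$-free graph on $n=q(k-1)+r$ vertices, where $0\le r\le k-2$, then $k_t(G)\le k_t(qK_{k-1}\cup K_r)$. Moreover, equality holds if and only if $G$ is standard.
\end{theorem}

Thus Conjecture~\ref{conj} holds for all but finitely many trees. We do not settle the remaining trees.

Chakraborti and Chen \cite{CC} also asked for bounds when the number of edges is fixed. Write $b=\binom r2+s$ with $0\le s<r$. The \emph{colex graph} $L_b$ consists of $K_r$ and one more vertex joined to $s$ of its vertices. The Kruskal--Katona theorem gives the following.

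\begin{theorem}[\cite{Ka,Kr}]\label{KK}
For $t\ge2$, every graph with $b$ edges has at most $k_t(L_b)=\binom rt+\binom s{t-1}$ copies of $K_t$.
\end{theorem}

Our second result solves the edge variant for the same trees. Isolated vertices are ignored in its statement.

\begin{theorem}\label{edge}
Let $T$ be a tree on $k\ge k_0$ vertices and let $3\le t<k$. If $G$ is a $T$-free graph with $q\binom{k-1}2+b$ edges, where $0\le b<\binom{k-1}2$, then $k_t(G)\le k_t(qK_{k-1}\cup L_b)$. Moreover, equality holds if and only if $G=qK_{k-1}\cup L$ for a graph $L$ with $b$ edges and $k_t(L)=k_t(L_b)$.
\end{theorem}

For paths and for stars, this statement was proved for every $k$ in \cite{CC} and \cite{CC2}, respectively.

The paper is organized as follows. Section~\ref{sec:vertex} reduces Theorem~\ref{vertex} to triangles and then to two lemmas, which are proved in Sections~\ref{sec:no} and~\ref{sec:yes}. Section~\ref{sec:edge} deduces Theorem~\ref{edge}, and Section~\ref{sec:end} discusses what remains open.

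\section{Proof of Theorem~\ref{vertex}}\label{sec:vertex}

Throughout, $T$ is a tree on $k=M+1$ vertices and $3\le t\le M$. Put $F_t(n)=q\binom Mt+\binom rt$ for $n=qM+r$ with $0\le r<M$. Applying the star case of Theorem~\ref{known} to a disjoint union shows that $F_t(a)+F_t(a')\le F_t(a+a')$. We write $k_t(v)$ for the number of copies of $K_t$ containing $v$, and $N[v]=N(v)\cup\{v\}$.

We first recall the argument of \cite{GMP}. Let $G$ be $T$-free and $1\le i<M$. The common neighborhood of an $(i-1)$-clique avoids a subtree of $T$ on $M+2-i$ vertices, so it has average degree at most $M-i$. Summing over these cliques gives $(i+1)k_{i+1}(G)\le(M-i)k_i(G)$. Applying this to $G$ and to the neighborhood of a vertex $v$, we get
\begin{equation}\label{linear}
\frac{k_t(G)}{\binom Mt}\le\frac{k_3(G)}{\binom M3}\le\frac{e(G)}{\binom M2}\le\frac{|G|}{M},
\qquad
\frac{k_t(v)}{\binom{M-1}{t-1}}\le\frac{k_3(v)}{\binom{M-1}2}\le\frac{d(v)}{M-1}.
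\end{equation}
Note also that any $K_M$ in a $T$-free graph is a component, since an edge leaving it would complete a copy of $T$.

For given $T$ and $t$, a \emph{minimum counter-example} is a non-standard $T$-free graph $G$ with $k_t(G)\ge F_t(n)$ whose order $n=qM+r$ is as small as possible.

\begin{lemma}\label{basic}
If $G$ is a minimum counter-example, then the following hold.
\begin{enumerate}
\item[(a)] $G$ is connected, contains no $K_M$, and has a vertex of degree at least $M$.
\item[(b)] Every $S\subseteq V(G)$ meets at least $F_t(n)-F_t(n-|S|)\ge F_t(|S|)$ copies of $K_t$.
\item[(c)] We have $r\ge1$, and $k_t(v)>\binom{r-1}{t-1}$ for every vertex $v$.
\end{enumerate}
\end{lemma}

\begin{proof}
Theorem~\ref{known} gives $\Delta(G)\ge M$, so $n>M$. Deleting a $K_M$ would leave a smaller counter-example. If $G$ were a disjoint union of two smaller graphs, then minimality and the superadditivity of $F_t$ would force both to be standard, contradicting $\Delta(G)\ge M$. This proves (a), and (b) follows by applying minimality to $G-S$.

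The graph $G-v$ has at least $M$ vertices and no $K_M$, so it is not standard. Hence $k_t(v)>F_t(n)-F_t(n-1)$. If $r=0$, this says that $k_t(v)>\binom{M-1}{t-1}$ for all $v$, contradicting \eqref{linear}. So $r\ge1$, and (c) follows.
\end{proof}

We pass from triangles to larger cliques by convexity, as Gan, Loh and Sudakov \cite{GLS} did for stars.

\begin{lemma}\label{chord}
Let $1\le r<M$. Let $g_r$ be the affine function that maps $\binom{r-1}2$ to $\binom{r-1}{t-1}$ and $\binom{M-1}2$ to $\binom{M-1}{t-1}$, and let $\kappa>0$ be its slope. Then $g_r(0)\le0$ and $(r-1)\kappa\ge\binom{r-1}{t-2}$. If $v$ is a vertex of a $T$-free graph and $k_t(v)>\binom{r-1}{t-1}$, then $k_t(v)\le g_r(k_3(v))$.
\end{lemma}

\begin{proof}
Let $g$ interpolate linearly between the points $\big(\binom j2,\binom j{t-1}\big)$, $j\ge1$. Its slopes $\binom j{t-2}/j$ are non-negative and non-decreasing, and $g(0)=0$. As $g_r$ is a chord of $g$, the first two claims follow.

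Theorem~\ref{KK}, applied to $N(v)$, gives $k_t(v)\le g(k_3(v))$. Hence $k_3(v)>\binom{r-1}2$. If $k_3(v)\le\binom{M-1}2$, we are done by convexity. Otherwise, use \eqref{linear} and $g_r(0)\le0$.
\end{proof}

\begin{lemma}\label{lift}
For any tree $T$, the conclusion of Theorem~\ref{vertex} for $t=3$ implies its conclusion for every $3\le t\le M$.
\end{lemma}

\begin{proof}
A minimum counter-example $G$ for $t$ has more than $M$ vertices and no $K_M$, so $k_3(G)<F_3(n)$. Lemmas~\ref{basic} and~\ref{chord} now give the contradiction
\[
t\,k_t(G)\le ng_r(0)+3\kappa k_3(G)<ng_r(0)+3\kappa F_3(n)=tF_t(n).\qedhere
\]
\end{proof}

From here to the end of Section~\ref{sec:yes}, we take $t=3$. Let $\tau_H(S)$ be the number of triangles of a graph $H$ that meet $S$. We need two results that were also used in \cite{ZP}. The first is due to Chao and Dong, and the second to Havet, Reed, Stein and Wood.

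\begin{theorem}[\cite{CD}]\label{CD}
Every graph $H$ satisfies $\sum_v\tau_H(N[v])\le\sum_v\binom{d(v)+1}3$.
\end{theorem}

\begin{theorem}[\cite{HRSW}]\label{HRSW}
There is $\gamma>0$ such that every graph with maximum degree at least $M$ and minimum degree at least $(1-\gamma)M$ contains every tree with $M$ edges.
\end{theorem}

Suppose that no $k_0$ works for $t=3$. Then there is a sequence of trees $T$ and minimum counter-examples $G$ with $M\to\infty$. Asymptotic notation refers to this sequence and is uniform over vertices. Lemma~\ref{basic}(c) gives $\delta(G)\ge r$, so $r<(1-\gamma)M$ by Theorem~\ref{HRSW}. Let $\lambda$ be the largest number of leaves of $T$ with a common neighbor. Passing to a subsequence, we may assume that
\[
r/M\to\beta\in[0,1),\qquad\text{and either }\lambda=\Omega(M)\text{ or }\lambda=o(M).
\]
Note that $\Delta(T)\le(M+\lambda)/2$. Write $\tau=\tau_G$. If $|S|=s$ and $r\le s\le M+r$, then Lemma~\ref{basic}(b) reads
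\begin{equation}\label{meet}
\tau(S)\ge\binom M3+\binom r3-\binom{M+r-s}3=\binom s3+\frac{(M+r-2)(s-r)(M-s)}2.
\end{equation}

\begin{definition}
A near-clique is a set $K$ of $(1+o(1))M$ vertices that induces a graph of minimum degree $(1-o(1))M$.
\end{definition}

Any set of $(1+o(1))M$ vertices spanning $o(M^2)$ non-edges contains a near-clique.

\begin{lemma}\label{no}
There is no subsequence along which $G$ has a near-clique.
\end{lemma}

\begin{lemma}\label{yes}
There is a subsequence along which $G$ has a near-clique.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{vertex}]
Lemmas~\ref{no} and~\ref{yes} show that the sequence above cannot exist. This proves the case $t=3$, and Lemma~\ref{lift} gives the other cases with the same $k_0$.
\end{proof}

\section{Proof of Lemma~\ref{no}}\label{sec:no}

The strategy is to show that some set close to a given near-clique meets too few triangles. We use the following standard fact.
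\begin{equation}\label{split}
\begin{gathered}
\text{For each integer $1\le a\le M$, there are a vertex $x$ of $T$ and}\\
\text{a union $B$ of components of $T-x$ with $a\le|B|\le2a$.}
\end{gathered}
\end{equation}
To see this, root $T$ and let $x$ be a deepest vertex with at least $a$ proper descendants.

We also need to embed trees with almost no room to spare. The idea of leaving vertices of degree at most two for a final matching is taken from \cite{HRSW}.

\begin{lemma}\label{fill}
Fix $0<\alpha\le1$. Let a tree $T'$ and a graph $H$ each have $(1+o(1))M$ vertices, with $j:=|H|-|T'|+1\ge1$. Suppose that every vertex of $T'$ is adjacent to $o(M)$ leaves and that $H$ has $O(jM)$ non-edges. Let $u\in V(H)$ have degree at least $0.55M$ and at least $\alpha M$ common neighbors with each vertex of $H$. Then, for any $x\in V(T')$, there is an embedding of $T'$ in $H$ that maps $x$ to $u$.
\end{lemma}

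\begin{proof}
As $j=o(M)$, there is a set $K'$ of $(1-o(1))M$ vertices, each with $o(M)$ non-neighbors in $H$.

We choose an independent set $I$ of $\lfloor\alpha M/100\rfloor$ vertices of $T'$, disjoint from $N[x]$. If $T'$ has at least $M/10$ leaves, let $I$ consist of leaves. Otherwise, fewer than $M/10$ vertices have degree at least three, and their degrees sum to less than $3M/10$. So at least $(1/2-o(1))M$ vertices have degree two and no neighbor of larger degree. Let $I$ consist of such vertices at pairwise distance at least three. In both cases, the sets $N(y)$ for $y\in I$ have size at most two, any two are equal or disjoint, and each occurs $o(M)$ times.

Start with $X=N(I)\cup\{x\}$, and repeatedly add any vertex of $T'-I$ with at least two neighbors in $X$. Each addition reduces the number of components of $T'[X]$, so in the end $|X|\le4|I|+2$. Root $T'$ at $x$ and map $x$ to $u$. Embed the rest of $X$ from the top down. Each vertex goes to a uniformly random unused vertex of $K'$, which is required to be adjacent to the image of its parent if that parent lies in $X$. There are always at least $M/2$ choices.

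Say that $z\in V(H)$ \emph{fits} $y\in I$ if $N(y)$ is mapped into $N[z]$. Call $z$ \emph{bad} if it fits fewer than $\alpha^2|I|/8$ vertices. Suppose that $z$ has $\bar d$ non-neighbors. Whatever the earlier choices, each random image lies in $N[z]$ with probability at least $p=\max\{\alpha/2,1-2\bar d/M\}$. So the number of vertices that $z$ fits stochastically dominates a weighted sum of independent indicators of mean $p^2$, with weights $o(M)$ adding up to $|I|$. This sum has mean at least $\alpha^2|I|/4$ and variance at most $(1-p^2)\,o(M^2)$. By Chebyshev's inequality, $z$ is bad with probability at most $o(1)\,\bar d/M$. The expected number of bad vertices is therefore $o(j)$. Fix an outcome with at most $j-1$ of them.

Next, embed the rest of $T'-I$ in $K'$. Begin with the remaining children of $x$, which have no other neighbor in $X$. There is room for them because $|X|+d(x)\le(0.54+o(1))M$. Then continue from the top down. Each vertex has at most two embedded neighbors, both mapped into $K'$, and at least $|I|$ vertices are unused. So it has a valid image.

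Now $|I|+j-1$ vertices are unused. Choose $|I|$ of them that are not bad. Each of these fits $\Omega(M)$ vertices of $I$, and each vertex of $I$ is fitted by all but $o(M)$ of them. Hall's theorem completes the embedding.
\end{proof}

Suppose now that $K$ is a near-clique in $G$, and put $y_v=|N(v)\cap K|/M$. If $\beta\le1/2$, let $\theta=0.6$. Otherwise, fix $\theta$ with $1-\beta<\theta<\min\{0.6,1-\beta^2\}$. In both cases $\theta<1-\beta^2$. Fix $\eps>0$ sufficiently small in terms of $\beta$ and $\theta$, and define
\[
S_0=\{v:y_v\ge1-\eps\},\quad R=\{v:y_v\ge0.6\},\quad S=\{v:y_v\ge\theta\},\quad U=\{v:y_v\ge\eps\}.
\]
Thus $K\subseteq S_0\subseteq R\subseteq S\subseteq U$.

\begin{lemma}\label{degrees}
\begin{enumerate}
\item[(a)] If $\lambda=\Omega(M)$, then every vertex of $R$ has degree at most $M-1$.
\item[(b)] We have $|U\setminus K|=o(M)$.
\item[(c)] Every vertex of $S\setminus R$ has degree at most $(1+o(1))M$.
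\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $u\in R$ has degree at least $M$. Map a vertex of $T$ with $\lambda$ leaves to $u$, and map its at most $M/2$ other neighbors into $N(u)\cap K$. Embed everything except those $\lambda$ leaves greedily in $K$. The leaves can then be added, since $d(u)\ge M$.

(b) If $\lambda=\Omega(M)$, then only $o(M^2)$ edges leave $K$ by (a), and the claim follows. Otherwise, choose a positive integer $j=o(M)$ such that $\big||K|-M\big|\le j$ and $K$ spans at most $jM$ non-edges. If $|U|\ge M+j$, then Lemma~\ref{fill}, with $u\in K$, embeds $T$ in any set of $M+j$ vertices between $K$ and $U$. So $|U|<M+j$.

(c) We may assume that $\beta>1/2$. Let $u\in S\setminus R$ have $a$ neighbors in $K$, so that $\theta M\le a<0.6M$. By (b), it suffices to show that $u$ has fewer than $M-a$ neighbors outside $U$. Suppose otherwise. Note that $\delta(G-U)\ge r-(\eps+o(1))M\ge M-a$.

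Take $x$ and $B$ from \eqref{split} with $\eps M\le|B|\le3\eps M$, and map $x$ to $u$. Select $a$ components of $T-x$ outside $B$, or all of them if there are fewer. They have at most $(1-\eps)M$ vertices, so they embed greedily in $K$, starting with the neighbors of $x$. The other components have at most $\max\{M-a,|B|\}=M-a$ vertices and embed in the same way in $G-U$. This gives a copy of $T$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{no}]
\emph{Case 1: $\lambda=\Omega(M)$.} Let $H=G[S]$. For $v\in S$, put $X_v=N[v]\cap S$, and let $e_v$ be the number of neighbors of $v$ outside $S$. Let $e=\sum_{v\in S_0}e_v$. We estimate
\[
\Sigma=\sum_{v\in S_0}\big(\tau(X_v)-\tau_H(X_v)\big)
\]
in two ways.

For $v\in S_0$, Lemma~\ref{degrees}(a) gives $(1-\eps)M\le|X_v|\le M-e_v$. Hence $e_v\le\eps M$, and by \eqref{meet},
\[
\tau(X_v)-\binom{|X_v|}3\ge(1-\beta^2-2\eps-o(1))\frac{e_vM^2}2.
\]
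The graph $H$ has $(1+o(1))M$ vertices and $o(M^2)$ non-edges. So for $v\in S\setminus S_0$,
\[
\tau_H(X_v)-\binom{|X_v|}3=\big(1-(1-y_v)^3-y_v^3+o(1)\big)\frac{M^3}6=\big(y_v(1-y_v)+o(1)\big)\frac{M^3}2.
\]
Applying Theorem~\ref{CD} to $H$, we obtain
\begin{equation}\label{lower}
\Sigma\ge(1-\beta^2-2\eps-o(1))\frac{eM^2}2+\sum_{v\in S\setminus S_0}\big(y_v(1-y_v)-o(1)\big)\frac{M^3}2.
\end{equation}

On the other hand, $\Sigma$ counts only triangles with one or two vertices in $S$. Suppose that $z\notin S$ has $a$ neighbors in $S_0$ and $a'$ neighbors in $S\setminus S_0$. Then $a\le(\theta+o(1))M$ and $a'=o(M)$. So $z$ forms at most $(\theta+o(1))Ma/2+o(M)a'$ triangles with two vertices of $S$, and each is counted at most $|S|$ times. As $z$ varies, the values of $a$ sum to $e$. By Lemma~\ref{degrees}, those of $a'$ sum to $O(M|S\setminus S_0|)$.

At most $e_v^2/2$ triangles meet $S$ in $v$ alone, and each is counted at most $|X_v|$ times. For $v\in S\setminus S_0$, Lemma~\ref{degrees} gives $e_v\le(1-y_v+o(1))M$. Altogether,
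\begin{equation}\label{upper}
\Sigma\le(\theta+\eps+o(1))\frac{eM^2}2+\sum_{v\in S\setminus S_0}\big(y_v(1-y_v)^2+o(1)\big)\frac{M^3}2.
\end{equation}
We have $\theta+3\eps<1-\beta^2$, and $y_v(1-y_v)-y_v(1-y_v)^2\ge\theta^2\eps$ on $S\setminus S_0$. So \eqref{lower} and \eqref{upper} force $e=0$ and $S=S_0$. As $G$ is connected, $V(G)=S_0$. Then $\Delta(G)\le M-1$, contradicting Lemma~\ref{basic}(a).
\smallskip

\emph{Case 2: $\lambda=o(M)$.} Write $|R|=M-p$, let $R$ span $\mu M$ non-edges, and put $\rho=|p|+\mu$. Then $\rho=o(M)$.

First, $\rho\ge1/100$. Otherwise $|R|=M$, and the set $R'$ of vertices incident with a non-edge inside $R$ has size at most $M/50$. Take an edge $uz$ with $u\in R$ and $z\notin R$. Map a leaf of $T$ to $z$ and its neighbor $x$ to $u$. Map an independent set of $T-N[x]$ onto $R'\setminus\{u\}$, which is possible as this forest has at least $(1/2-o(1))M$ vertices. Any bijection between the remaining vertices of $T$ and of $R$ completes a copy of $T$.

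Next, $U$ spans at most $(\mu+2|U\setminus R|)M$ non-edges. Since Lemma~\ref{fill} cannot apply to $T$ and $G[U]$ along any subsequence, we have $|U|-M\le o(\mu+|U\setminus R|)$. Therefore
\begin{equation}\label{few}
|U\setminus R|\le p+o(\rho).
\end{equation}

We now restrict the edges leaving $R$. Let $a=\lceil2\rho\rceil+1$ and $s=10a$, so that $s=O(\rho)$ with an absolute constant. Take $x$ and $B$ from \eqref{split} with $2a\le|B|\le4a$. No embedding of $T[B\cup\{x\}]$ can map $x$ into $R$ and at least $a$ vertices outside $R$. Indeed, Lemma~\ref{fill} would extend it to $T$: take $T'=T-B$, let $H$ be $G[R]$ minus the image of $B$, and note that $j\ge a-p\ge\rho+1$ and that $\alpha=0.1$ works.

Let $C$ be the largest subset of $V(G)\setminus R$ inducing minimum degree at least $s$, possibly empty, and let $P=V(G)\setminus(R\cup C)$. We claim the following.
\begin{enumerate}
\item[(i)] Every vertex of $R$ has fewer than $s$ neighbors in $C$.
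\item[(ii)] The bipartite graph between $R$ and $P$ has no subgraph of minimum degree at least $s$.
\end{enumerate}
If (i) fails at $u$, map $x$ to $u$ and embed $B$ greedily in $C$. If (ii) fails, let $Y\subseteq R$ be one side of such a subgraph. When at least half of $B$ is at odd distance from $x$, embed $B\cup\{x\}$ greedily in the subgraph with $x$ in $Y$. Otherwise, map $x$ to a vertex of $K$ with at least $|Y|/2\ge5a$ neighbors in $Y$, which exists by averaging. Map the neighbors of $x$ in $B$ into $Y$, and continue greedily in the subgraph. Each time we obtain a forbidden embedding, proving the claim.

By (i), (ii) and the maximality of $C$, the edges lying inside neither $R$ nor $C$ can be oriented so that all out-degrees are below $2s$ and those in $C$ are zero. Consider a triangle that meets $R\cup P$ and is not contained in $R$. There are two possibilities.
\begin{itemize}
\item It is a directed cycle or has two edges leaving one vertex. There are at most $8s^2|R\cup P|$ such triangles.
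\item It has two vertices in $R$ and an edge directed from $R$ to its third vertex $z$. There are $O(sM)$ such edges. Hence there are $O(sM^2)$ such triangles, and $O(\eps sM^2)$ of them have $z\notin U$.
\end{itemize}
In particular, $F_3(|P|)\le\tau(P)=o(M^2)(M+|P|)$, which forces $|P|<M$. Thus only $O(\eps\rho M^2)$ triangles have exactly one vertex in $R$, or two in $R$ and one outside $U$. The implied constant is absolute.

Finally, we count the triangles meeting $S$. Put $N=|S\setminus R|$ and $p'=M-|S|=p-N$. By \eqref{few}, we have $N=O(\rho)$ and $0\le|U\setminus S|\le p'+o(\rho)$. The number of triangles inside $R$ is at most
\[
\binom{M-p}3-\frac{\mu M(|R|-2)}3=\binom M3-\Big(p+\frac{2\mu}3+o(\rho)\Big)\frac{M^2}2.
\]
Each $v\in U\setminus R$ forms at most $(y_v^2+o(1))M^2/2$ triangles with two vertices of $R$. By Lemma~\ref{degrees}(c), each $v\in S\setminus R$ lies in at most $((1-y_v)^2+o(1))M^2/2$ triangles disjoint from $R$. Hence
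\[
\tau(S)\le\binom M3-\Big((1-\theta^2)p'+\sum_{v\in S\setminus R}2y_v(1-y_v)+\frac{2\mu}3-O(\eps\rho)\Big)\frac{M^2}2.
\]
In the other direction, $\tau(S)\ge\binom M3-(\beta^2p'+o(\rho))M^2/2$. This follows from \eqref{meet} if $p'\ge0$, and from Lemma~\ref{basic}(b) if $-o(\rho)\le p'<0$. Comparing the two bounds gives
\[
(1-\beta^2-\theta^2)p'+0.8\,\theta N+\tfrac23\mu\le O(\eps\rho).
\]
The three coefficients are positive and do not depend on $\eps$. Also $p'\ge-o(\rho)$ and $p'+N+\mu\ge(1-o(1))\rho$. This is a contradiction for small $\eps$.
\end{proof}

\section{Proof of Lemma~\ref{yes}}\label{sec:yes}

We begin with the case in which \eqref{linear} is nearly tight.

\begin{lemma}\label{stable}
If $H$ is a non-empty $T$-free graph with $6k_3(H)\ge(1-o(1))M^2|H|$, then $H$ has a near-clique.
\end{lemma}

\begin{proof}
By \eqref{linear}, the numbers $Md(v)-2k_3(v)$ are non-negative and sum to $o(Me(H))$. So for some $\eta=o(1)$, the set $Y$ of non-isolated vertices with $2k_3(v)\ge(1-\eta)Md(v)$ spans at least $(1-\eta)e(H)$ edges. Theorem~\ref{ES} gives $M|Y|\ge2(1-\eta)e(H)$. Hence some $v\in Y$ has $d(v)\le M/(1-\eta)$. Its neighborhood has average degree at least $(1-\eta)M$, so it contains a near-clique.
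\end{proof}

If $\beta=0$ or $q$ is unbounded, this applies to $G$ along a subsequence. So we assume from now on that $q$ is constant and $0<\beta<1$. In particular, $n=O(M)$. The next lemma is proved at the end of this section.

\begin{lemma}\label{maxdeg}
All but $o(M)$ vertices of $G$ have degree at most $(1+o(1))M$.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{yes}]
Suppose that no subsequence has a near-clique. The numbers $\tau(N[v])-\binom{d(v)+1}3$ are $O(M^3)$, and their sum is non-positive by Theorem~\ref{CD}. By \eqref{meet} and Lemma~\ref{maxdeg}, all but $o(M)$ of them are at least $-o(M^3)$. So all but $o(M)$ vertices $v$ satisfy $\tau(N[v])=\binom{d(v)+1}3+o(M^3)$ and, by \eqref{meet} again, have degree $(\beta+o(1))M$ or $(1+o(1))M$.

If such a vertex has degree $(\beta+o(1))M$, then Lemma~\ref{stable} applies to $G-N[v]$. Therefore, deleting $o(M)$ vertices leaves a graph $H$ with all degrees $(1+o(1))M$. By Lemma~\ref{basic}(c), each of its vertices lies in at least $(\beta^2-o(1))M^2/2$ triangles of $H$.

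Suppose that $\lambda=\Omega(M)$. Map a vertex with $\lambda$ leaves to a vertex of $G$ of degree at least $M$, embed everything except these leaves greedily in $H$, and add the leaves. This gives a copy of $T$. So $\lambda=o(M)$. All neighborhoods below are taken in $H$.

We claim that there is a constant $0<c<1$ such that, for all $v,w\in V(H)$, at least $cM$ vertices $u\in N(v)$ satisfy $|N(u)\setminus N(w)|\ge cM$. Call a vertex $u$ with this last property \emph{far from $w$}. If the claim fails, then along a subsequence there are $v,w$ such that $|N(u)\triangle N(w)|=o(M)$ for all but $o(M)$ vertices $u\in N(v)$. Put $Y=N(v)\cap N(w)$ and $Y'=N(v)\setminus N(w)$. Counting triangles at $v$ gives $|Y|\ge(\beta^2-o(1))M$. The number of edges between $Y$ and $Y'$ is $o(M^2)$ when counted from $Y$, and $|Y||Y'|-o(M^2)$ when counted from $Y'$. So $|Y'|=o(M)$, and $N(v)$ contains a near-clique. This proves the claim.

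Root $T$ and run a depth-first search that visits leaf children first. Let $T_0$ consist of the first $\lfloor cM/2\rfloor$ vertices. For each non-root vertex $y$ with a child in $T_0$, let $C_y$ be the set of its children that are leaves of $T_0$, or a single child in $T_0$ if there are none. These sets are disjoint and have size at most $\lambda+1$. Their total size is at least $|T_0|/2-\lambda-1\ge cM/5$.

Embed $T_0$ in $H$ in the order of the search, mapping each non-root vertex to a uniformly random unused neighbor of the image of its parent, as in \cite{SV}. Fix $w\in V(H)$. Whatever the earlier choices, each such vertex lands far from $w$ with probability at least $c/3$. Compare with independent trials weighted by $|C_y|$ and apply Chebyshev's inequality. With probability $1-o(1)$, at least $c^2M/20$ vertices have a parent mapped far from $w$. Each of these lands outside $N(w)$ with conditional probability at least $c/3$. So with probability $1-o(1)$, at least $c^3M/100$ vertices of $T_0$ are mapped outside $N(w)$. As $n=O(M)$, we can fix an embedding for which the set $Z$ of vertices $w$ violating this has size $o(M)$.

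At most $\lambda$ of the unembedded children of vertices of $T_0$ are leaves of $T$. Hence $T_0$ and these children together number at most $(3/4+o(1))M$, and we can embed the children greedily outside $Z$. Now continue greedily outside $Z$. Every later parent is mapped to some $w\notin Z$, which always has at least $c^3M/100-o(M)$ unused neighbors outside $Z$. We obtain a copy of $T$, a contradiction.
\end{proof}

It remains to prove Lemma~\ref{maxdeg}. Fix constants $0<\eps\ll\xi\ll\eta\ll\beta,1/q$. We use the degree form of Szemer\'edi's regularity lemma \cite{KS}. It gives a spanning subgraph $G'$ in which every degree has dropped by at most $(\xi+\eps)n$, and a bounded number of disjoint \emph{clusters} $V_1,\dots,V_\nu$ of equal size $\ell$ that cover all but $\eps n$ vertices. In $G'$, each cluster is independent and each pair $(V_i,V_j)$ is $\eps$-regular, with density $p_{ij}$ either zero or greater than $\xi$. Call $i$ and $j$ \emph{adjacent} if $p_{ij}>0$.

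For non-negative weights $f=(f_i)$ on the clusters, put $f(X)=\sum_{i\in X}f_i$ and
\[
d_f(i)=\sum_jp_{ij}f_j,\qquad t_f(i)=\sum_{j,l}p_{ij}p_{il}p_{jl}f_jf_l,\qquad D(f)=\sum_if_i\big(1-t_f(i)\big).
\]
Let $w_i=\ell/((1+\eta)M)$ for every $i$. Since $\delta(G)\ge r$ and $6k_3(G)\ge(q+\beta^3-o(1))M^3$, the triangle counting lemma gives
\begin{equation}\label{reduced}
d_w(i)\ge\beta-O(\eta)\text{ for all }i,\qquad D(w)\le\beta-\beta^3+O(\eta).
\end{equation}
The implied constants depend only on $q$.

A \emph{fractional matching} assigns weights $m_{ij}=m_{ji}\ge0$ to adjacent pairs so that $f_i:=\sum_jm_{ij}\le w_i$ for all $i$. Choose one that maximizes $\sum_if_i(1+t_w(i))$. The $w_i$ are equal and the fractional matching polytope is half-integral, so we may assume that each cluster lies in at most two pairs of positive weight.

Embedding a tree by means of two adjacent clusters and a matching goes back to Ajtai, Koml\'os and Szemer\'edi \cite{AKS}. Our partition of the tree follows \cite{HP,PS}.

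\begin{lemma}\label{embed}
There are no adjacent clusters $A,B$ with $d_f(A)>1$ and $d_f(B)>3/4$.
\end{lemma}

\begin{proof}
Suppose that there are. We embed $T$ in $G'$. Put $\zeta=\eta/10$ and $\ell'=(1-2\zeta)\ell$.
\smallskip

\emph{Cutting the tree.} Choose a non-empty set $W$ of $O(\sqrt M)$ vertices such that the components of $T-W$, called \emph{pieces}, have at most $\sqrt M$ vertices. Add to $W$ the branch vertices of the smallest subtree containing $W$, so that each piece has at most two neighbors in $W$. Consider a piece with two. If they are at distance at most three, add the path between them to $W$. If their distance is odd and at least five, add the last inner vertex of that path.

Now $|W|=O(\sqrt M)$, and each piece has one neighbor in $W$ or two at an even distance of at least four. Its one or two vertices adjacent to $W$ are its \emph{ports}; they lie in the same partition class of the piece. Fewer than $|W|$ pieces have two ports. Color $T$ properly with colors $A$ and $B$, and give each piece the color of its neighbors in $W$. Name the colors so that the total orders of the pieces of each color satisfy $M_B\le M/2$ and $M_A\le M-M_B$.
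\smallskip

\emph{Embedding $W$.} For $X\in\{A,B\}$, call $u\in V_X$ \emph{typical for $i$} if it has at least $(p_{Xi}-\eps)\ell$ neighbors in $V_i$. All but $\sqrt\eps\ell$ vertices of $V_X$ are typical for all but $\sqrt\eps\nu$ clusters. Using only such vertices, embed $T[W]$ greedily in the regular pair $(V_A,V_B)$, respecting colors.

Reserve a random set $Z_i\subseteq V_i$ of $\lfloor\zeta\ell\rfloor$ vertices for each $i$. By Chernoff's bound, we may assume the following. If an image $u\in V_X$ is typical for $i$ and $p_{Xi}>0$, then $u$ has at least $\zeta\xi\ell/2$ unused neighbors in $Z_i$ and at least $p_{Xi}\ell'$ in $V_i\setminus Z_i$.
\smallskip

\emph{Allocating the pieces.} Represent cluster $i$ by an interval of length $\ell'$, whose initial part of length $p_{Xi}\ell'$ is \emph{visible to $X$}. This divides the interval into at most three segments of constant visibility. Give each pair $ij$ with $m_{ij}>0$ its own fraction $m_{ij}/w_i$ of every segment of $i$ and of $j$. Cut these parts into a bounded number of \emph{boxes}. A box has two sides of equal length, one from $i$ and one from $j$, each of constant visibility. Its \emph{$X$-capacity} is the total length of its sides visible to $X$.

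The total $X$-capacity is $(1-2\zeta)(1+\eta)Md_f(X)$. With $M'=(1+\eta/2)M$, this is at least $M'$ for $A$ and at least $3M'/4$ for $B$. In each box, the $A$-capacity is either at most the $B$-capacity or at least twice the $B$-capacity.

Put $z=M_B+\eta M/4\le M'/2$. Give $B$ boxes of total $B$-capacity $z$, using boxes of the first kind first and splitting one box if necessary. Give the rest to $A$. If the first kind suffices, then $A$ retains capacity at least $M'-z$. Otherwise it retains at least $2(3M'/4-z)\ge M'-z$. So each color $X$ has capacity at least $M_X+\eta M/4$ in its own boxes.

Assign the pieces one at a time to boxes of their color. Put the class containing the ports on a side visible to that color, and the other class on the other side. If both sides are visible, put the larger class on the less loaded side, so that the two loads differ by at most $\sqrt M$. A box whose load is at least $3\sqrt M$ below its capacity can then accept any piece without the load of a side exceeding its length. We use only boxes for both of whose clusters the images of the piece's neighbors in $W$ are typical. This excludes capacity at most $4\sqrt\eps n<\eta M/8$, so a suitable box always exists.

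At most $\ell'$ vertices are assigned to cluster $i$. If $a_i$ and $b_i$ of them are ports of $A$-pieces and $B$-pieces, then
\[
a_i\le p_{Ai}\ell',\qquad b_i\le p_{Bi}\ell',\qquad a_i+b_i\le\max\{p_{Ai},p_{Bi}\}\ell'.
\]

\emph{Embedding the pieces.} For each one-port piece, choose a provisional image of its port in the assigned set $V_i\setminus Z_i$, adjacent to the image of its neighbor in $W$. The inequalities above let us choose these to be distinct: in each cluster, serve the color of smaller density first. Let $U_i$ be the set of vertices of $V_i\setminus Z_i$ that are currently neither used nor provisional images. We always have $|U_i|\ge\zeta\ell/2$.

Consider a one-port piece assigned to $(i,j)$, with its port in $V_i$. By regularity, all but $\eps\ell$ vertices of $V_i$ have at least $\xi|U_j|/2$ neighbors in $U_j$, and symmetrically. If the provisional image is such a vertex, we can embed the rest of the piece greedily on such vertices of $U_i\cup U_j$. Do this for as long as any piece allows it.

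Each cluster lies in at most two pairs of the matching. So when we stop, at most $2\eps\ell$ one-port pieces with their port in $V_i$ remain. Embed these and the two-port pieces in the same greedy way, but with their ports in $Z_i$. Each port has a set of at least $\zeta\xi\ell/4$ available images there. If a piece has a second port, we also require every image in $V_j$ to be adjacent to at least a $\xi/2$ fraction of that port's set. This excludes at most $\eps\ell$ more vertices. The embedding of $T$ is complete.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{maxdeg}]
Let $Q=\{i:d_f(i)>1\}$, and let $Q'$ be the set of clusters adjacent to a member of $Q$. By Lemma~\ref{embed}, $d_f\le3/4$ on $Q'$. In particular, $Q$ is independent.

Suppose that $f_z<w_z$. Let $I$ be the set of ends of walks $z=i_0,j_1,i_1,\dots,j_h,i_h$ with $h\ge0$ in which every pair $j_gi_g$ has positive weight. Let $X$ be the set of neighbors of $I$. Shifting a little weight along such a walk raises $f_z$ and lowers $f_{i_h}$ by the same amount. So optimality gives $t_w(i)\ge t_w(z)$ for $i\in I$. It also shows that $I$ is independent and that $f=w$ on $X$, since otherwise one or two shifts would let us add weight to a pair. Every pair of positive weight meeting $I\cup X$ joins $I$ to $X$. Hence
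\[
a:=f(I)=f(X)\ge d_w(z)\ge\beta-O(\eta).
\]

For $j\in X$, put $s_j=\sum_{i\in I,\,l\in X}p_{ij}p_{jl}p_{il}f_if_l$. Then $s_j\le d_f(j)^2/4$ and $\sum_{i\in I}f_it_f(i)=\sum_{j\in X}f_js_j$. By the symmetry between $j$ and $l$, the contribution of $X\cap Q$ to the last sum is at most that of $X\cap Q'$. Therefore
\begin{equation}\label{barrier}
\sum_{i\in I}f_it_f(i)\le\frac9{32}a,\qquad\text{and}\qquad\sum_{i\in I}f_it_f(i)\le\frac a4\ \text{ if }Q=\emptyset.
\end{equation}
Since $t_f=t_w$ on $I$, we get $t_w(z)\le9/32$. This holds for every $z$ with $f_z<w_z$, and no two such clusters are adjacent. Thus
\begin{equation}\label{uncovered}
D(w)=D(f)+\sum_z(w_z-f_z)\big(1-3t_w(z)\big)\ge D(f)+\frac5{32}\sum_z(w_z-f_z).
\end{equation}

Suppose that $Q\ne\emptyset$, so that $f(Q')>1$. Write $d_i=d_f(i)$ and $e_i=\sum_{j\in Q}p_{ij}f_j\le f(Q)$. A triangle of clusters has at most one vertex in $Q$, so
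\[
\sum_if_it_f(i)\le\sum_{i\notin Q}f_i\big((d_i-e_i)^2+3e_i(d_i-e_i)\big)=\sum_{i\notin Q}f_i\big(d_i^2+d_ie_i-2e_i^2\big).
\]
The last bracket is at most $1$ for every $i\notin Q$, and at most $\frac9{16}+\frac34f(Q)$ for $i\in Q'$. Hence
\[
D(f)\ge f(Q)+\max\Big\{0,\frac7{16}-\frac34f(Q)\Big\}\ge\frac7{16}.
\]
As $\beta-\beta^3\le2/(3\sqrt3)<7/16$, this contradicts \eqref{reduced} and \eqref{uncovered}.

So $Q=\emptyset$, and $t_f\le d_f^2\le1$ everywhere. If $f\ne w$, take $I$ and $a$ as above. We have $t_f\le a^2$ on $I$, and together with \eqref{barrier} this gives $D(f)\ge a\max\{3/4,1-a^2\}$. The right-hand side increases with $a$, so $D(f)\ge\beta-\beta^3-O(\eta)$. By \eqref{reduced} and \eqref{uncovered}, $\sum_z(w_z-f_z)=O(\eta)$. Whether or not $f=w$, we conclude that $d_w(i)\le1+O(\eta)$ for all $i$.

By regularity, all but $\sqrt\eps\ell$ vertices of $V_i$ have at most $(p_{ij}+\eps)\ell$ neighbors in $V_j$, in the graph $G'$, for all but $\sqrt\eps\nu$ values of $j$. So all but $\eta M$ vertices of $G$ have degree at most $(1+O(\eta))M$. Since $\eta$ can be arbitrarily small, the lemma follows.
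\end{proof}

\section{Proof of Theorem~\ref{edge}}\label{sec:edge}

This section uses no asymptotics. It applies to any tree $T$ for which the conclusion of Theorem~\ref{vertex} holds. For $m=q\binom M2+\binom r2+s$ with $0\le s<r<M$, put
\[
f(m)=q\binom Mt+\binom rt+\binom s{t-1}.
\]
Apply the path case of Theorem~\ref{edge}, proved in \cite{CC}, to a disjoint union. It gives $f(a)+f(a')\le f(a+a')$, with strict inequality if $a,a'<\binom M2\le a+a'$.

A minimum counter-example now means one with the fewest edges and no isolated vertices. Let $G$ be one, with $m$ edges and $n$ vertices, so that $k_t(G)\ge f(m)$. Then $q\ge1$ by Theorem~\ref{KK}, and $G$ has no $K_M$ as before. So a subgraph with $m'<m$ edges has at most $f(m')$ copies of $K_t$, and strictly fewer if $m'\ge\binom M2$. The following reductions are modeled on \cite{CC}.

\begin{lemma}\label{edgebasic}
If $G$ is a minimum counter-example, then $G$ is $2$-connected, $n\ge qM+r+1$, and $r\ge2$. Every vertex satisfies $d(v)\ge r$ and $k_t(v)>\binom{r-1}{t-1}$, and every edge lies in at least $s$ triangles.
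\end{lemma}

\begin{proof}
If $G$ were the union of two graphs with fewer edges sharing at most one vertex, the inequalities above would give $k_t(G)<f(m)$. So $G$ is $2$-connected. Since $k_t(G)\ge F_t(qM+r)$ and $G$ has no $K_M$, Theorem~\ref{vertex} gives $n>qM+r$.

If $r=1$, then $m=q\binom M2$, and \eqref{linear} forces $2k_3(v)=(M-2)d(v)$ for all $v$. Then $\delta(G)\ge M-1$ and $n\le qM$, a contradiction.

Let $1\le i\le r-1$. Deleting any $i$ edges leaves at least $\binom M2$ edges, so it destroys more than $f(m)-f(m-i)$ copies of $K_t$. This difference is a sum of terms $\binom j{t-2}$ over $i$ distinct values $j\ge0$, so it is at least $\binom i{t-1}$. Deleting edges at $v$ now shows that $d(v)\ge r$ and $k_t(v)>\binom{r-1}{t-1}$. If $s\ge1$, then every edge lies in more than $f(m)-f(m-1)=\binom{s-1}{t-2}$ copies of $K_t$, and hence in at least $s$ triangles.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{edge}]
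We show that $G$ has an edge cut that is too small. Define $w$ by
\[
3k_3(G)=qM\binom{M-1}2+(r+1)\binom{r-1}2-w.
\]
Lemmas~\ref{chord} and~\ref{edgebasic} give
\[
tf(m)\le(qM+r+1)g_r(0)+3\kappa k_3(G)=qM\binom{M-1}{t-1}+(r+1)\binom{r-1}{t-1}-\kappa w.
\]
Thus $\kappa w\le\binom{r-1}{t-1}-\binom s{t-1}\le(r-1-s)\binom{r-1}{t-2}$, and so $w\le(r-1)(r-1-s)$.

For a vertex $v$ of degree $d$, let $\bar e(v)$ be the number of non-edges in $N(v)$. Put $\phi(v)=(M-2)d-2k_3(v)$, which is non-negative by \eqref{linear}, and define
\[
z(v)=\phi(v)+r(d-M+1).
\]
Note that $2\bar e(v)=\phi(v)+d(d-M+1)$ and $d\ge r$. So $2\bar e(v)\le z(v)$ if $d<M$, and $2\bar e(v)\le d\,z(v)/r$ otherwise. In both cases, $0\le2\bar e(v)\le(n-1)z(v)/r$. Using $n\ge qM+r+1$ and $M-2\ge r-1$, we obtain
\begin{align*}
\sum_vz(v)&=2m(M-2+r)-6k_3(G)-r(M-1)n\\
&\le2rs-2-2(M-2)(r-s)+2w\ \le\ 2r(s-1).
\end{align*}
In particular, $s\ge1$.

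Let $c(v)$ be the number of edges leaving $N[v]$. Counting induced paths on three vertices gives
\[
\sum_vc(v)=\sum_v2\bar e(v)\le2(s-1)(n-1).
\]
A vertex of degree at least $n-2$ has $z(v)\ge r^2$, so there is at most one. Hence some vertex $v$ has $d(v)\le n-3$ and $c(v)\le2(s-1)$.

Both sides of this cut have at least two vertices. As $G$ is $2$-connected, the cut contains two disjoint edges. Each lies in at least $s$ triangles, and so meets at least $s$ other edges of the cut. At most two edges of the cut meet both. Therefore $c(v)\ge2s$, a contradiction.
\end{proof}

\section{Concluding remarks}\label{sec:end}

Conjecture~\ref{conj} remains open for general trees on fewer than $k_0$ vertices, and our proof gives no explicit value of $k_0$. The size of $T$ is used only for the triangle case of Theorem~\ref{vertex}. Lemma~\ref{lift} and Section~\ref{sec:edge} hold for every tree, so that case, with its extremal graphs, implies both theorems for any given tree. For example, together with \cite{ZP}, this proves the edge variant for every $k$ when at least $(k-3)/2$ leaves of $T$ share a neighbor.

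It would be interesting to find a proof for triangles that avoids the regularity lemma and covers small trees. Another direction is the question from \cite{CC} in which the number of copies of $K_s$ is fixed, for $3\le s<t$. Our results answer its cases $s=1$ and $s=2$ for all large trees.

\end{document}
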